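\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem*{thm}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{conjecture}{Conjecture}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diam}{diam}

\title{optimal transport across nodal sets\\ via the heat flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that the positive part of a Laplacian eigenfunction on a compact manifold can be transported onto its negative
part without moving any mass further than $C\lambda^{-1/2}$. This completes the proof of Steinerberger's conjecture on the
Wasserstein distance $W_p$ between the two parts, for all $1\le p\le\infty$; the upper bound was known for $p=1$. The argument
follows the heat absorbed by the nodal set, which is the same from both sides. For nonnegative Ricci curvature our constant is optimal
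up to an error exponentially small in the dimension. For a sum of eigenfunctions we prove the same statement with the wavelength
replaced by the sum of the wavelengths, which extends the Kozma--Oravecz theorem on sign changes from tori to all compact manifolds.
\end{abstract}

\maketitle

\section{Introduction}
Let $(M,g)$ be a smooth, compact, connected Riemannian manifold of dimension $n\ge1$ without boundary and let $u\not\equiv0$ be a real solution of
$$ -\Delta u=\lambda u,\qquad \lambda>0.$$
The functions $u_\pm=\max(\pm u,0)$ have the same integral, and we identify them with the measures $u_\pm\,dx$. It is classical that the
nodal set $Z=\{u=0\}$ meets every ball of radius $C\lambda^{-1/2}$. This does not tell us whether there is enough negative mass near a
given set to cancel the positive mass inside it. That question is measured by the Wasserstein distances
$$ W_p(\mu_0,\mu_1)=\inf_\pi\|d(x,y)\|_{L^p(\pi)},\qquad 1\le p\le\infty,$$
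where $\pi$ ranges over the couplings of $\mu_0$ and $\mu_1$, that is, the measures on $M\times M$ with these marginals.
Steinerberger \cite{st2} conjectured that for every $p\ge1$
\begin{equation}\label{conj}
 W_p(u_+,u_-)\sim_{p}\lambda^{-1/2}\,\|u\|_{L^1}^{1/p}
\end{equation}
and proved the upper bound with an extra factor $\sqrt{\log\lambda}$. Carroll, Massaneda \& Ortega-Cerd\`a \cite{cmo} removed the logarithm for
$p=1$, and did so for all functions with spectrum in $[\lambda,\infty)$. Cavalletti \& Farinelli \cite{cf} studied the case $p=1$ on singular spaces.
The conjectured lower bound was proved on surfaces by Mukherjee \cite{mu1} and in general by De Ponti \& Farinelli \cite{df}.
To our knowledge, the best result so far is the following.

\begin{thm}[\cite{cmo,df,st2}] The estimate \eqref{conj} holds for $p=1$. For $1<p<\infty$ and $\lambda\ge2$,
$$ \lambda^{-1/2}\|u\|_{L^1}^{1/p}\lesssim W_p(u_+,u_-)\lesssim_p\sqrt{\log\lambda}\;\lambda^{-1/2}\|u\|_{L^1}^{1/p}.$$
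\end{thm}

The purpose of this paper is to prove \eqref{conj} for all $p$, with constants independent of $p$. In particular we obtain the endpoint
$$ W_\infty(u_+,u_-)\lesssim\lambda^{-1/2}.$$
It says that for \emph{every} Borel set $A$, however small $u$ may be near it, the positive mass in $A$ is at most the
negative mass in the $C\lambda^{-1/2}$-neighbourhood of $A$, with no multiplicative loss. Our starting point is the heat flow approach to
nodal sets of \cite{st1}. That approach is also behind the work of Georgiev \& Mukherjee \cite{gm} and Charron \& Mangoubi \cite{cm} on balls inside nodal
domains; see \cite{mu2} for a recent development.\\

We also treat sums of $m$ eigenfunctions with eigenvalues $0<\lambda_1<\dots<\lambda_m$. Kozma \& Oravecz \cite{ko} showed that on the torus
such a sum has a zero in every ball of radius $C\sum_k\lambda_k^{-1/2}$, and Steinerberger \cite{st3} obtained analogues on spheres and in
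$\mathbb R^2$ and $\mathbb R^3$. On a general manifold, Decio \cite{de} proved this for the radius $C(m)\lambda_1^{-1/2}$. We
obtain the radius $C\sum_k\lambda_k^{-1/2}$ on every compact manifold, again in the stronger form of a bound on $W_\infty$.

\section{Idea and statement of results}

\subsection{The main idea.}
The observation underlying \cite{st1} is that on a nodal domain the heat flow with Dirichlet conditions sends $u$ to $e^{-\lambda t}u$. We thus know exactly
how much heat the nodal set has absorbed at any time. In \cite{st1} this is compared with an artificial diffusion that preserves mass, and the
result is a lower bound on the size of $Z$.

We ask instead \emph{where} the heat is absorbed. Start Brownian particles with density $u_+$ and stop them on $Z$. Their lifetime is
exponentially distributed with mean $1/\lambda$, and they leave a measure $\sigma$ on $Z$. Particles started with density $u_-$ leave the
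same measure. Going from $u_+$ to $\sigma$ and then backwards to $u_-$ is therefore a transport plan, and it takes time of order $1/\lambda$.
The free heat flow, used in \cite{st2}, must run for a time $\lambda^{-1}\log\lambda$ before $u$ becomes negligible, which is the source of the logarithm.

Brownian paths can be long, so this plan gives no information on $W_\infty$. For the endpoint we keep the intermediate measure $\sigma$ and show by
a barrier argument that it can be reached by a shorter route.

\subsection{Finite exponents.} Throughout, $\kappa\ge0$ is a number with $\Ric\ge-(n-1)\kappa^2g$, and we put $N=n+(n-1)\kappa\diam M$.

\begin{theorem}\label{t1} For $1\le p<\infty$,
$$ W_p(u_+,u_-)\le4\sqrt{p(N+4p)}\;\lambda^{-1/2}\,\|u_+\|_{L^1}^{1/p}.$$
\end{theorem}

Together with the known lower bound this already proves \eqref{conj}.

\subsection{The largest displacement.}
Assume $\lambda>(n-1)^2\kappa^2/4$ and let $F$ be the smooth even solution of
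$$ F''(s)+(n-1)\kappa\coth(\kappa s)F'(s)+\lambda F(s)=0,\qquad F(0)=1,$$
where $\kappa\coth(\kappa s)$ means $1/s$ if $\kappa=0$. Let $R$ be its first positive zero. This is the radius of the ball with first Dirichlet
eigenvalue $\lambda$ in the model space of curvature $-\kappa^2$. Put
$$ r=\max\left\{s+s':\ 0\le s,s'\le R,\ \ F(s)+F(s')\ge1\right\},$$
so that $R\le r\le2R$. The measure $\sigma$ is defined in Lemma \ref{absorb} below.

\begin{theorem}\label{t2} If $\lambda>(n-1)^2\kappa^2/4$, then
$$ W_\infty(u_\pm,\sigma)\le R\qquad\mbox{and}\qquad W_\infty(u_+,u_-)\le r.$$
\end{theorem}

\begin{corollary} There are $c,C>0$ depending only on $(M,g)$ such that for all eigenfunctions and all $1\le p\le\infty$
$$ c\,\lambda^{-1/2}\|u\|_{L^1}^{1/p}\le W_p(u_+,u_-)\le C\,\lambda^{-1/2}\|u\|_{L^1}^{1/p}.$$
\end{corollary}

Write $j_\nu$ for the first positive zero of the Bessel function $J_\nu$. If $\Ric\ge0$, then $R=j_{n/2-1}\lambda^{-1/2}$ and
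$r=r_n\lambda^{-1/2}$, with $r_n$ depending only on $n$. We show in Section \ref{sharp} that the first of these constants is optimal in every dimension.
The second is optimal for $n=1$, and in general it exceeds the optimal constant by $O(\sqrt n\,e^{-n/64})$.

\subsection{Sums of eigenfunctions.}
A sum of eigenfunctions has no explicit Dirichlet evolution on its nodal domains. Here we construct an artificial diffusion that preserves
mass, has finite speed and annihilates a given eigenspace in finite time.

\begin{theorem}\label{t3} There is $C>0$ depending only on $(M,g)$ with the following property. If $f=u_1+\dots+u_m$ is a sum of real
eigenfunctions with eigenvalues $0<\lambda_1<\dots<\lambda_m$, then
$$ W_\infty(f_+,f_-)\le C\sum_{k=1}^m\lambda_k^{-1/2}.$$
Unless $f\equiv0$, it takes both signs in every ball whose radius exceeds the right-hand side.
\end{theorem}

The bound is linear in $m$ at worst, and this cannot be improved. For lacunary sums it is $\lesssim\lambda_1^{-1/2}$ regardless of $m$.
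The same diffusion extends the theorem of \cite{cmo} to all finite exponents.

\begin{theorem}\label{t4} If a real function $f\in L^2(M)$ is orthogonal to the constants and to all eigenfunctions with eigenvalue less than $\lambda$, then
$$W_p(f_+,f_-)\lesssim_p\lambda^{-1/2}\|f\|_{L^1}^{1/p}\qquad\mbox{for }1\le p<\infty.$$
\end{theorem}

This last statement is false for $p=\infty$. Smoothing kernels with bounded spectrum have been studied on manifolds in \cite{gg} and used
for transport inequalities in \cite{bc}. They may offer another route to finite $p$, but their range is not confined to a wavelength, as the endpoint requires.\\

Constants implicit in $\lesssim$ and $\sim$ depend only on $(M,g)$ and on any parameter written as a subscript.

\section{Proof of Theorem \ref{t1}}

\subsection{Definitions.}
Both sides of our estimates scale in the same way, so in Sections 3 and 4 we assume $\int u_+=\int u_-=1$ unless stated otherwise.
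Let $\omega(t)$ be Brownian motion with generator $\Delta$ and let $\tau$ be the first time it hits $Z$. We write $\mathbb P_x,\mathbb E_x$ when it starts
at $x$, and $\mathbb P_\pm,\mathbb E_\pm$ when its starting point has density $u_\pm$. For Lipschitz functions we use the symmetric form
$$ Q(h,\psi)=\int_M\left(h\psi-\lambda^{-1}\langle\nabla h,\nabla\psi\rangle\right)dx.$$

We need the Laplacian comparison theorem in its weak form \cite[Chapter I]{sy}: if $\rho=d(\cdot,a)$, then
\begin{equation}\label{lap}
 \Delta\rho\le(n-1)\kappa\coth(\kappa\rho)\qquad\mbox{as distributions on }M\setminus\{a\}.
\end{equation}
In particular $\Delta\rho$ is a measure there, and $\Delta(G\circ\rho)=G''(\rho)+G'(\rho)\Delta\rho$ for smooth $G$. If $G$ is even, then $G\circ\rho$ is
smooth near $a$, so the resulting inequalities extend across $a$.

\subsection{An absorption lemma.}

\begin{lemma}\label{absorb} We have $\mathbb P_\pm(\tau>t)=e^{-\lambda t}$. The point $\omega(\tau)\in Z$ has the same law $\sigma$ under $\mathbb P_+$ and
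$\mathbb P_-$, and for every Lipschitz function $\psi$
\begin{equation}\label{sigma}
 \int\psi\,d\sigma=Q(u_+,\psi)=Q(u_-,\psi).
\end{equation}
\end{lemma}

\begin{proof}
Let $D=\{u>0\}$ and let $e^{t\Delta_D}h(x)=\mathbb E_x(h(\omega(t))1_{\tau>t})$ be the Dirichlet heat flow on $D$. Stopping the martingale
$e^{\lambda t}u(\omega(t))$ at $\min(t,\tau)$ gives $e^{t\Delta_D}u_+=e^{-\lambda t}u_+$. Since $e^{t\Delta_D}$ is symmetric, for bounded Borel $h$
$$ \mathbb E_+\big(h(\omega(t))1_{\tau>t}\big)=\int_Du_+\,e^{t\Delta_D}h\,dx=e^{-\lambda t}\int_Mu_+h\,dx.$$
Taking $h=1$ gives the law of $\tau$; in particular $\mathbb E_+\tau<\infty$. For smooth $\psi$, Dynkin's formula now yields
$$ \mathbb E_+\psi(\omega(\tau))=\int_Mu_+\psi\,dx+\int_0^\infty\mathbb E_+\big(\Delta\psi(\omega(t))1_{\tau>t}\big)dt
=\int_Mu_+\left(\psi+\lambda^{-1}\Delta\psi\right)dx=Q(u_+,\psi).$$
The same holds with $u_-$. The two right-hand sides agree because $Q(u,\psi)=0$. Thus the two laws coincide and \eqref{sigma} holds for smooth
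$\psi$. A Lipschitz function is a limit of smooth functions both uniformly and in $H^1$, which gives the general case.
\end{proof}

\textit{Remark.} The exponential lifetime is a standard feature of quasi-stationary distributions \cite{cms}. By the identity of Dong \cite{do} and
Sogge \& Zelditch \cite{sz}, $\sigma$ is $\lambda^{-1}|\nabla u|$ times surface measure on $Z$. We use neither this formula nor any regularity of $Z$.

\subsection{Conclusion.}
Fix $x\in M$ and put $\rho=d(\cdot,x)$. Since $y\coth y\le1+y$, inequality \eqref{lap} gives $\rho\Delta\rho\le N-1$. Hence for integers $k\ge1$
$$ \Delta\rho^{2k}\le2k(N+2k-2)\rho^{2k-2}\qquad\mbox{as distributions on }M.$$
After applying $e^{\varepsilon\Delta}$ this is an inequality between smooth functions, and we may use Dynkin's formula. Letting $\varepsilon\to0$ and
writing $\rho_t=d(\omega(0),\omega(t))$, we obtain for every bounded stopping time $T$
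\begin{equation}\label{dynkin}
 \mathbb E_x\rho_T^{2k}\le2k(N+2k-2)\,\mathbb E_x\int_0^T\rho_t^{2k-2}dt.
\end{equation}
For deterministic times, induction on $k$ gives
$$ \mathbb E_x\rho_t^{2k}\le(2t)^kN(N+2)\cdots(N+2k-2)\le\big(2t(N+2k)\big)^k.$$
Now take $T=\min(\tau,s)$ in \eqref{dynkin}, integrate against $u_\pm$ and let $s\to\infty$. The Cauchy--Schwarz inequality and Lemma \ref{absorb} give
\begin{align*}
 \mathbb E_\pm\rho_\tau^{2k}&\le2k(N+2k-2)\int_0^\infty\big(\mathbb E_\pm\rho_t^{4k-4}\big)^{1/2}e^{-\lambda t/2}dt\\
 &\le2k(N+4k)\int_0^\infty\big(2t(N+4k)\big)^{k-1}e^{-\lambda t/2}dt=k!\left(\frac{4(N+4k)}{\lambda}\right)^k.
\end{align*}
Choose $k=\lceil p/2\rceil$, so that $k\le p\le2k$. The law of $(\omega(0),\omega(\tau))$ under $\mathbb P_\pm$ is a coupling of $u_\pm$ and $\sigma$. Therefore
$$ W_p(u_\pm,\sigma)\le\big(\mathbb E_\pm\rho_\tau^{2k}\big)^{1/(2k)}\le2\sqrt{p(N+4p)}\,\lambda^{-1/2},$$
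and the triangle inequality for $W_p$ finishes the proof. \qed

\section{Bounded displacement}

We prove Theorem \ref{t2} by verifying the condition in the continuous form of Hall's marriage theorem.

\begin{thm}[Strassen, \cite{str}] Let $\mu_0,\mu_1$ be Borel probability measures on a compact metric space and let $s\ge0$. There is a coupling supported
in $\{d(x,y)\le s\}$ if and only if $\mu_0(A)\le\mu_1(\{x:d(x,A)\le s\})$ for all closed sets $A$.
\end{thm}

The open set $\{d(\cdot,A)>s\}$ is exhausted by closed sets at distance greater than $s$ from $A$, and two such closed sets have
open neighbourhoods at distance greater than $s$. To prove $W_\infty(\mu_0,\mu_1)\le s$ it therefore suffices to show that
\begin{equation}\label{hall}
 \mu_0(A)+\mu_1(B)\le1\qquad\mbox{for all nonempty open $A,B$ with }d(A,B)>s.
\end{equation}

\subsection{A barrier.}
Put $S(s)=\kappa^{-1}\sinh(\kappa s)$, or $S(s)=s$ if $\kappa=0$. The equation for $F$ reads $(S^{n-1}F')'=-\lambda S^{n-1}F$, so $F'<0$ on
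$(0,R+\varepsilon)$ for some $\varepsilon>0$. Let $F_0$ equal $F$ on $[0,R]$ and $0$ on $(R,\infty)$. For a nonempty open set $A$ define
$$ \psi_A(x)=F_0(d(x,A)).$$
This is a Lipschitz function with values in $[0,1]$, equal to $1$ on $A$. When $A$ shrinks to a point it becomes the test function in Cheng's
eigenvalue comparison theorem \cite{ch}. The next lemma says that, as seen by $\psi_A$, the nodal set absorbs at least the mass that starts in $A$.

\begin{lemma}\label{barrier} For every nonempty open set $A\subset M$,
$$ \int_Au_\pm\,dx\le\int\psi_A\,d\sigma.$$
\end{lemma}

\begin{proof}
Call a Lipschitz function $v$ a subsolution if $(\Delta+\lambda)v\ge0$ as a distribution. This property is local and is preserved by uniform limits.
It is also preserved by taking the maximum $v$ of two subsolutions $v_1,v_2$. Indeed, solve $\Delta q=-\lambda v$ locally. Then
$\Delta(v_i-q)\ge\lambda(v-v_i)\ge0$, so $v-q$ is a maximum of two subharmonic functions and hence subharmonic.

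Let $a\in M$ and $\rho=d(\cdot,a)$. By \eqref{lap} and the sign of $F'$, on the open set $\{\rho<R+\varepsilon\}$ we have
$$ \Delta F(\rho)\ge F''(\rho)+(n-1)\kappa\coth(\kappa\rho)F'(\rho)=-\lambda F(\rho).$$
On that set $F_0(\rho)=\max(F(\rho),0)$, while $F_0(\rho)=0$ on $\{\rho>R\}$. Thus $F_0(\rho)$ is a subsolution on $M$.

Let $a_1,a_2,\dots$ be dense in $A$. As $F_0$ is nonincreasing, $\psi_A$ is the uniform limit of the functions $\max_{i\le k}F_0(d(\cdot,a_i))$ and is therefore
a subsolution. So $\beta=\psi_A+\lambda^{-1}\Delta\psi_A$ is a nonnegative measure. It equals $dx$ on $A$, where $\psi_A$ is constant.
We have $\int h\,d\beta=Q(h,\psi_A)$ for smooth $h$, and by approximation for Lipschitz $h$. Hence, by \eqref{sigma},
$$ \int_Au_\pm\,dx\le\int_Mu_\pm\,d\beta=Q(u_\pm,\psi_A)=\int\psi_A\,d\sigma.\qedhere$$
\end{proof}

\subsection{Conclusion.}

\begin{proof}[Proof of Theorem \ref{t2}]
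Let $A,B$ be nonempty open sets. If $d(A,B)>R$, then $\psi_A+1_B\le1$. By Lemma \ref{barrier},
$$ \int_Au_\pm\,dx+\sigma(B)\le\int(\psi_A+1_B)\,d\sigma\le1,$$
and \eqref{hall} gives $W_\infty(u_\pm,\sigma)\le R$.

Now suppose that $d(A,B)>r$. We claim that $\psi_A+\psi_B\le1$. At a point $x$ the numbers $s=d(x,A)$ and $s'=d(x,B)$ satisfy $s+s'>r$. If both are at
most $R$, then $F(s)+F(s')<1$ by the definition of $r$. Otherwise one of $\psi_A(x),\psi_B(x)$ vanishes. This proves the claim, and
$$ \int_Au_+\,dx+\int_Bu_-\,dx\le\int(\psi_A+\psi_B)\,d\sigma\le1.$$
By \eqref{hall}, $W_\infty(u_+,u_-)\le r$.
\end{proof}

\begin{proof}[Proof of the Corollary]
With our normalization $W_1\le W_p\le W_\infty$ and $1\le\|u\|_{L^1}^{1/p}\le2$. It suffices to bound $W_\infty$ from above and $W_1$ from below.
Rescaling the equation for $F$ shows that $\sqrt\lambda R\to j_{n/2-1}$ as $\lambda\to\infty$. Hence $W_\infty\le2R\lesssim\lambda^{-1/2}$ for large $\lambda$.
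For bounded $\lambda$ we use $W_\infty\le\diam M$.

The lower bound is that of \cite{df}, and we recall the short argument. Put $h=e^{\Delta/\lambda}\operatorname{sgn}u$. The standard gradient estimate
$\|\nabla e^{t\Delta}\|_{L^\infty\to L^\infty}\lesssim t^{-1/2}$ gives $\|\nabla h\|_{L^\infty}\lesssim\sqrt\lambda$, and so
$$ e^{-1}\|u\|_{L^1}=\int_Muh\,dx\le\|\nabla h\|_{L^\infty}W_1(u_+,u_-)\lesssim\sqrt\lambda\,W_1(u_+,u_-).\qedhere$$
\end{proof}

\subsection{The constants.}\label{sharp}
Let $\kappa=0$ and $j=j_{n/2-1}$. By the Mehler--Heine formula, a zonal spherical harmonic on the round sphere keeps its sign in a polar cap of radius
$(j+o(1))\lambda^{-1/2}$. The mass near the pole has to travel this far to reach either $Z$ or the opposite sign. So the constant $j$ in the first
estimate of Theorem \ref{t2} is optimal, and the optimal constant in the second lies in $[j,r_n]$.

To estimate this interval, take $\lambda=1$ and $n\ge3$. If $z_1<z_2<\dots$ are the positive zeros of $J_{n/2-1}$, then (see \cite{wa})
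$$ F(s)=\prod_i\left(1-\frac{s^2}{z_i^2}\right),\qquad\sum_i\frac1{z_i^2}=\frac1{2n},\qquad j=z_1>\frac n2-1.$$
Hence $F(s)\le e^{-s^2/(2n)}$ on $[0,j]$. Let $s'\le s$ attain the maximum defining $r_n$. Then $s\ge j/2$, so $F(s)\le e^{1/8}e^{-n/32}$. From
$e^{-s'^2/(2n)}\ge F(s')\ge1-F(s)$ we get $s'=O(\sqrt n\,e^{-n/64})$. Since $s\le j$,
$$ j\le r_n\le j+O(\sqrt n\,e^{-n/64})\qquad\mbox{as }n\to\infty.$$

For $n=1$ we have $F=\cos$, and concavity gives $r_1=2\pi/3$. This is attained by $u=\sin x$ on the circle. The interval $[\pi/3,2\pi/3]$
carries positive mass $1$, and its $s$-neighbourhood carries negative mass less than $1$ whenever $s<2\pi/3$.

\section{Sums of eigenfunctions}

In flat space, averaging over a ball of suitable radius annihilates one frequency and multiplies the others by constants. Repeated averaging is the method
behind \cite{ko,st3}. On a general manifold, averages over geodesic balls do not commute with $\Delta$. We therefore start from a function of
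$\Delta$ and prove that it is an average.

\subsection{A diffusion with finite speed.}
Put $\nu=n/2+3$ and
$$ \Phi(s)=\Gamma(\nu+1)\left(\frac2s\right)^\nu J_\nu(s)=c_\nu\int_{-1}^1(1-\theta^2)^{\nu-1/2}\cos(\theta s)\,d\theta.$$
Then $\Phi(0)=1$ and $\Phi''+(2\nu+1)s^{-1}\Phi'+\Phi=0$. Define
$$ \Xi_t=\Phi\big(t\sqrt{-\Delta}\big).$$
This operator is self-adjoint and fixes the constants. By the integral formula and the finite speed of propagation of $\cos(t\sqrt{-\Delta})$, its
distributional kernel is supported in $\{d(x,y)\le t\}$.

\begin{proposition} There is $t_0>0$ such that for $0<t\le t_0$ the kernel $k_t(x,y)$ of $\Xi_t$ is continuous and nonnegative.
\end{proposition}

The difficulty is at the edge $d(x,y)=t$, where the kernel vanishes and a merely uniform error bound would not determine its sign. We use Hadamard's
parametrix construction and show that the error vanishes there as fast as the main term.

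\begin{proof}
Fix $y\in M$, put $\rho=d(\cdot,y)$, and let $t$ be less than half the injectivity radius. All estimates will be uniform in $y$. Let $\phi_i$ be a real
orthonormal eigenbasis with eigenvalues $\mu_i$. We have to study the distribution
$$ w(t)=\Xi_t\delta_y=\sum_i\Phi(t\sqrt{\mu_i})\phi_i(y)\phi_i,$$
which solves $Lw=0$ for $L=\partial_t^2+(2\nu+1)t^{-1}\partial_t-\Delta$.\\

\textit{The main term.} Let $\alpha_k(\cdot,y)$ be the coefficients in the short-time expansion of the heat kernel \cite[Chapter III.E]{bgm}. They are smooth in
both variables within the injectivity radius, $\alpha_0(y,y)=1$, and with $\alpha_{-1}=0$ they satisfy
\begin{equation}\label{transport}
 \left(\rho\partial_\rho+\tfrac14(\Delta\rho^2-2n)+k\right)\alpha_k=\Delta\alpha_{k-1}.
\end{equation}
Put $\chi_a=(t^2-\rho^2)_+^a/a!$, which is a $C^2$ function for $a\ge3$. We have
$$L(t^{-2\nu}v)=t^{-2\nu}Pv,\qquad\mbox{where}\quad P=\partial_t^2-(2\nu-1)t^{-1}\partial_t-\Delta.$$
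For a function $h$ of $\gamma=t^2-\rho^2$, the chain rule gives $Ph=4\gamma h''+(4-4\nu+\Delta\rho^2)h'$ and $\nabla h=-2h'\rho\nabla\rho$.
Since $4\nu=2n+12$, it follows that
$$ P(\alpha_k\chi_{k+3})=4\chi_{k+2}\left(\rho\partial_\rho+\tfrac14(\Delta\rho^2-2n)+k\right)\alpha_k-\chi_{k+3}\Delta\alpha_k.$$
Fix an integer $s>n/2+3$, put $\ell=n+s$ and define
$$ \widetilde w=b\,t^{-2\nu}\sum_{k=0}^\ell4^{-k}\alpha_k\chi_{k+3},\qquad b^{-1}=\frac16\int_{\{z\in\mathbb R^n:\,|z|<1\}}(1-|z|^2)^3dz.$$
By \eqref{transport} the sum telescopes under $P$, and
$$ G:=L\widetilde w=-b\,4^{-\ell}t^{-2\nu}\chi_{\ell+3}\Delta\alpha_\ell.$$
The spatial derivatives of $\chi_{\ell+3}$ of order at most $s$ are $O(t^{2\ell+6-s})$. Thus $\|G(t)\|_{H^s}\lesssim t^{2\ell-n-s}\lesssim1$.\\

\textit{The error.} Put $E=\widetilde w-w$, and let $E_i(t)$ and $G_i(t)$ be the coefficients of $E$ and $G$ in the basis $\phi_i$.
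If $\Theta$ is the volume density in normal coordinates at $y$, the substitution $x=\exp_y(tz)$ gives
$$ \int_M\widetilde w\,\phi_i\,dx=b\sum_{k=0}^\ell\frac{4^{-k}t^{2k}}{(k+3)!}\int_{|z|<1}(1-|z|^2)^{k+3}(\alpha_k\phi_i\Theta)(\exp_y(tz))\,dz.$$
This is a smooth even function of $t$ with value $\phi_i(y)$ at $t=0$. So $E_i(0)=E_i'(0)=0$, and for $t>0$
$$ E_i''+(2\nu+1)t^{-1}E_i'+\mu_iE_i=G_i.$$
The energy $H=E_i'^2+\mu_iE_i^2$ satisfies $H'\le2|G_i|\sqrt H$. Hence $|E_i'(t)|\le\int_0^t|G_i|$ and $|E_i(t)|\le t\int_0^t|G_i|$.
Minkowski's inequality and the Sobolev embedding theorem now give
$$ \|E(t)\|_{C^3}\lesssim\|E(t)\|_{H^s}\lesssim t\int_0^t\|G(t')\|_{H^s}\,dt'\lesssim1.$$
In particular $w(t)$ is a function. For fixed $t$ it is bounded in $C^1$ uniformly in $y$ and depends weakly continuously on $y$, so $k_t$ is continuous.\\

\textit{The sign.} Both $w$ and $\widetilde w$ vanish on $\{\rho>t\}$. Therefore $E$ and its derivatives of order at most three vanish on
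$\{\rho=t\}$. Taylor's formula along radial geodesics gives $|E|\lesssim(t-\rho)^3$ for $\rho\le t$. On the other hand, for small $t$ and $\rho\le t$,
$$ \widetilde w=\frac b6\,t^{-2\nu}(t^2-\rho^2)^3(1+O(t))\gtrsim t^{-n-3}(t-\rho)^3.$$
Thus $w=\widetilde w-E\ge0$ once $t$ is small enough.
\end{proof}

Let $t\le t_0$ and let $h\ge0$ be integrable. Since $k_t$ is symmetric and $\Xi_t1=1$, the measure $h(x)k_t(x,y)\,dx\,dy$ is a coupling of $h$ and $\Xi_th$. Hence
\begin{equation}\label{step}
 W_\infty(h,\Xi_th)\le t.
\end{equation}

\subsection{Conclusion.}

\begin{proof}[Proof of Theorem \ref{t3}]
Put $t_k=j_\nu\lambda_k^{-1/2}$. If $t_1>t_0$, the estimate follows from $W_\infty\le\diam M$. Otherwise $t_k\le t_0$ for all $k$, and we consider
$K=\Xi_{t_1}\cdots\Xi_{t_m}$. The factors commute and $\Xi_{t_k}u_k=\Phi(j_\nu)u_k=0$. So $Kf=0$, that is, $Kf_+=Kf_-$. By \eqref{step},
$$ W_\infty(f_+,f_-)\le W_\infty(f_+,Kf_+)+W_\infty(Kf_-,f_-)\le2j_\nu\sum_{k=1}^m\lambda_k^{-1/2}.$$

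If $f$ vanishes on an open set, then applying $\prod_{i\ne k}(\Delta+\lambda_i)$ shows that each $u_k$ does, and $f\equiv0$ by unique continuation.
Otherwise, arbitrarily close to the centre of any given ball there is a point with $f\ne0$, say $f>0$. This point belongs to the support of $f_+$,
so it lies within distance $W_\infty(f_+,f_-)$ of the support of $f_-$. This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
We may assume that $\lambda$ is large. Choose a radial Schwartz probability density $\eta$ on $\mathbb R^{n+8}$ whose Fourier transform vanishes
for $|\xi|\ge1$; a multiple of the square of a real radial Schwartz function with spectrum in $\{|\xi|\le1/2\}$ will do.
The mean of $e^{iz\cdot\xi}$ over the unit sphere of $\mathbb R^{n+8}$ is $\Phi(|\xi|)$. Hence $\int\Phi(|z|s)\eta(z)\,dz=0$ for $s\ge1$, and
\begin{equation}\label{mix}
 \int_{\mathbb R^{n+8}}\Xi_{|z|/\sqrt\lambda}f\;\eta(z)\,dz=0.
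\end{equation}
Let $U=\{|z|\le t_0\sqrt\lambda\}$, which has $\eta$-measure at least $1/2$. Let $K$ be the average of $\Xi_{|z|/\sqrt\lambda}$ over $z\in U$ with weight $\eta$.
Averaging the couplings used for \eqref{step} gives
$$ W_p(f_\pm,Kf_\pm)^p\le2\lambda^{-p/2}\|f_\pm\|_{L^1}\int|z|^p\eta(z)\,dz.$$
Next, $|\Phi(s)|\lesssim(1+s)^{-\nu-1/2}$, and $\delta_y$ is bounded in $H^{-\nu-1/2}$ because $\nu+1/2>n/2$. So
$\|\Xi_t\|_{L^1\to L^2}\lesssim1$ for $t\ge t_0$. By \eqref{mix} and the rapid decay of $\eta$,
$$ \|Kf\|_{L^1}\lesssim\|f\|_{L^1}\int_{U^c}\eta\lesssim_p\lambda^{-p/2}\|f\|_{L^1}.$$
Leaving the common mass of $Kf_+$ and $Kf_-$ in place, we get $W_p(Kf_+,Kf_-)\le\diam M\cdot\|Kf\|_{L^1}^{1/p}$. The triangle inequality concludes the proof.
\end{proof}

\subsection{An example.}
The following construction is of a classical type (compare \cite{ko}). Let $q\ge1$ and $Q_0\ge2q$ be integers and let $x_0<\dots<x_{2q+1}$ be consecutive zeros of
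$\cos(Q_0x)$. On the circle, or on a torus as a function of one variable, consider
$$ f(x)=\cos(Q_0x)\prod_{i=1}^{2q}\sin\frac{x-x_i}2.$$
Its frequencies lie in $[Q_0-q,Q_0+q]$, so $\sum\lambda_k^{-1/2}\le2(2q+1)/Q_0$. It does not change sign on $[x_0,x_{2q+1}]$, and therefore
$$ W_\infty(f_+,f_-)\ge\frac{(2q+1)\pi}{2Q_0}\ge\frac\pi4\sum_k\lambda_k^{-1/2}.$$
Thus Theorem \ref{t3} is sharp up to the constant for arbitrarily many terms. Taking $Q_0=2q\to\infty$ shows that Theorem \ref{t4} fails for $p=\infty$.

\section{Comments and conjectures}

\subsection{Dependence on the dimension.}
For $\Ric\ge0$, the optimal constant for $W_\infty$ is asymptotic to $j_{n/2-1}$ and so to $n/2$. For fixed finite $p$, Theorem \ref{t1} gives a constant of order
$\sqrt n$. The zonal harmonics need the larger constant only because of a very small amount of mass near the poles, and the lower bound of \cite{df} does not
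depend on the dimension. This suggests the following statement, which we have not been able to prove.

\begin{conjecture} For each $1\le p<\infty$ there is $C_p$, independent of the dimension, such that every eigenfunction on a compact manifold with $\Ric\ge0$ satisfies
$$ W_p(u_+,u_-)\le C_p\,\lambda^{-1/2}\|u\|_{L^1}^{1/p}.$$
\end{conjecture}

A proof would need a different transport plan, since in $\mathbb R^n$ a Brownian particle covers a distance of order $\sqrt{n/\lambda}$ in time $1/\lambda$.

\subsection{The exact constant.}
The proof of Theorem \ref{t2} treats $A$ and $B$ separately, each as unfavourably as a single point. For $n\ge2$ we expect that this loses a little, and we do
not know where in $[j_{n/2-1},r_n]$ the optimal constant lies.

\subsection{Sums under a curvature bound.}
The threshold $t_0$ in the Proposition depends on many derivatives of the metric, whereas Theorem \ref{t2} uses only a lower bound on the Ricci curvature.
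Does Theorem \ref{t3} hold with a constant depending only on $n$ when $\Ric\ge0$? This is true for $m=1$ by Theorem \ref{t2}, and we do not know the answer for $m=2$.

\end{document}
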